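# Maximal monotonicity and positivity for the quantum drift-diffusion (Derrida–Lebowitz–Speer–Spohn) equation on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matthes, Savaré and Schlichting proved that, on a bounded convex domain with Neumann conditions, the DLSS operator $u\mapsto\Delta^2u-(\Delta u)^2/u$ has a unique maximal monotone extension in the positive cone of $L^2$, equal to a minimal operator plus a normal cone. We prove this theorem with no assumption on the domain, and with $\Delta$ replaced by any self-adjoint generator of a positivity preserving semigroup. We then obtain two properties of the flow that are new also on convex domains. First, a weighted geometric mean in time of every solution dominates the heat flow of its datum. On a connected open set, in every dimension, nonzero solutions are therefore positive almost everywhere. Second, the one-sided weak formulation holds with equality for all data of finite Fisher information and, for the Neumann problem on bounded Lipschitz domains, for all nonnegative $L^2$ data. On an arbitrary domain, every trajectory solves the equation in the sense of distributions.

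## 1. Introduction

For a density $\varrho\ge0$ on an open set $\Omega\subset\mathbb R^d$, the DLSS equation [DLSS] is
$$
\partial_t\varrho=-2\nabla\!\cdot\!\Big(\varrho\nabla\frac{\Delta\sqrt\varrho}{\sqrt\varrho}\Big)
=-\Delta^2\varrho+4\sum_{i,j}\partial^2_{ij}\big(\partial_i\sqrt\varrho\,\partial_j\sqrt\varrho\big). \tag{1.1}
$$
In terms of $u=\sqrt\varrho$ it takes the form
$$
\partial_tu+\Delta^2u-\frac{(\Delta u)^2}{u}=0. \tag{1.2}
$$
The last term is singular on the vacuum $\{u=0\}$, and there is no comparison principle to keep solutions away from it.

### 1.1. Entropy estimates and the role of convexity

Weak solutions were constructed in one dimension in [JP], on tori of dimension $d\le3$ in [JM], and as Wasserstein gradient flows on convex domains in [GST]. The formal $L^2$-monotonicity of (1.2) underlies the uniqueness results of [DGJ, Fis13].

The closest earlier work is [MSS]. On a bounded convex domain with Neumann conditions, it identifies the unique maximal monotone extension of the operator in (1.2), and thereby a canonical contraction semigroup. The proof uses entropy and Hessian estimates which rest on the inequality $\int|\mathrm D^2u|^2\le\int(\Delta u)^2$. This inequality fails on general domains, and at a re-entrant corner even $H^2$ regularity is lost. Convexity is an obstacle for other fourth-order flows as well; see [HHL] for existence results on smooth non-convex domains. Weights and external potentials are proposed as extensions, without proof, in [MSS, §4.7].

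Concerning the vacuum, positive classical solutions exist locally in time [BLS]. In one dimension, the Lyapunov functional $\int(\varrho-\log\varrho)$ gives positivity almost everywhere [JP]. Fischer [Fis14] proved infinite speed of support propagation, and [MS] proves strict positivity for a lattice discretization.

### 1.2. The square-root variable and a family of linear inequalities

Let $(X,m)$ be a $\sigma$-finite measure space. Let $\mathbb H$ be the real space $L^2(X,m)$, with scalar product $(\cdot,\cdot)$, norm $\|\cdot\|$ and positive cone $\mathbb H_+$. Our only standing assumption is the following.

> **(P)** $\mathsf L\le0$ is self-adjoint in $\mathbb H$, and $\mathsf H_s:=e^{s\mathsf L}$ maps $\mathbb H_+$ into itself for $s\geq0$.

We study $\mathsf L^2u-(\mathsf Lu)^2/u$. This expression does not change when a constant is added to $\mathsf L$, so $\mathsf L\le0$ is only a normalization. Examples are the Neumann and Dirichlet Laplacians of any open set, and weighted, Riemannian, fractional and graph Laplacians. Schrödinger operators $\Delta-U$ are also covered; they add the drift $2\nabla\cdot(\varrho\nabla U)$ to (1.1).

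Our starting point is the pointwise identity
$$
\mathsf L^2u-\frac{(\mathsf Lu)^2}{u}=\inf_{\lambda\in\mathbb R}(\mathsf L-\lambda)^2u .
$$
A lower bound $f$ for the left-hand side is thus a family of linear inequalities, which make sense without any regularity. With $\mathcal T:=\operatorname{dom}(\mathsf L^2)\cap\mathbb H_+$, we define
$$
\begin{aligned}
\mathcal K&:=\{(u,f)\in\mathbb H_+\times\mathbb H:\ (f,\phi)\le(u,(\mathsf L-\lambda)^2\phi)\ \text{ for all }\lambda\in\mathbb R,\ \phi\in\mathcal T\},\\
\mathsf A&:=\{(u,f)\in\mathcal K:\ (f,u)\ge0\}.
\end{aligned}\tag{1.3}
$$
We identify operators with their graphs. The role of the Fisher information is played by
$$
\mathcal E(u):=\|(-\mathsf L)^{1/2}u\|^2=\sup_{s>0}\frac{\|u\|^2-\|\mathsf H_su\|^2}{2s}\in[0,+\infty]. \tag{1.4}
$$

### 1.3. Main results

- *The unique maximal monotone extension.* Under (P) alone, $\mathsf A$ is maximal monotone. It is the only such operator with domain in $\mathbb H_+$ which extends the DLSS operator from a core of regular functions (Theorem 3.2).

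- *Structure on the vacuum.* We have $\mathsf A=\mathsf A^\circ+\partial I_{\mathbb H_+}$, where $\mathsf A^\circ u=\mathsf L^2u-(\mathsf Lu)^2/u$ pointwise (Theorem 3.3). No singular defect occurs, however irregular the boundary is.

- *The semigroup.* The trajectory $u_t=\mathsf S_tu_0$ is the only continuous nonnegative curve from $u_0$ with $\|u_t\|\le\|u_0\|$ and $\partial_tu+(\mathsf L-\lambda)^2u\ge0$ for all $\lambda$ (Theorem 4.1). Each implicit Euler step is a convex minimization problem (Proposition 4.2).

- *Positivity.* Every trajectory satisfies, for all $s>0$,
$$
\log\mathsf H_su_0\le\int_0^\infty k_s(t)\log u_t\,dt\quad m\text{-a.e.},\qquad k_s(t):=\frac{s\,e^{-s^2/4t}}{2\sqrt\pi\,t^{3/2}} \tag{1.5}
$$
(Theorem 4.3). This is a nonlinear counterpart of Bochner's subordination formula $\mathsf H_s=\int_0^\infty k_s(t)e^{-t\mathsf L^2}dt$.

- *Absence of defect along the flow.* The equation holds with equality, up to the boundary, if $\mathcal E(u_0)<\infty$ (Theorem 4.8). The same is true for every datum under the Harnack condition
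$$
\mathsf H_q\varphi\le C_0\,\mathsf H_{2q}\varphi\qquad\text{for all }\varphi\in\mathbb H_+,\ 0<q\le R_0, \tag{H}
$$
with some $C_0\ge1$ and $R_0>0$. This condition also gives $\mathcal E(u_t)\le Ct^{-1/2}\|u_0\|^2$ for small $t$ (Corollary 4.5).

- *The Laplacian on an arbitrary domain.* For every nonzero datum, (1.1) and (1.2) hold in distributions, $\nabla\log u\in L^2_{\rm loc}$, and $u_t$ has full support at every $t>0$ (Theorem 5.1).

Condition (H) holds for the Neumann Laplacian on a bounded Lipschitz domain: flatten the boundary, reflect, and apply Moser's parabolic Harnack inequality [Mos]. In particular it holds in the setting of [MSS].

**What is new.** The first two results remove all geometric hypotheses from the main theorem of [MSS]. For data outside $\operatorname{dom}(\mathsf A)$, that paper obtains (1.2) only as an inequality, and it leaves open whether the vacuum can have positive space-time measure. We settle both points.

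From [MSS] we take the commutation inequality (2.3) and the idea of characterizing solutions by a one-sided inequality together with a condition on the norm. Uniqueness of an extension through monotonicity of the monotone polar is a general principle [MLS]. The new tools are the description (1.3) and a logarithmic convexity in the auxiliary time $s$ of $\mathsf H_s$.

Two questions remain open here. We do not prove pointwise positivity at every time. Also, when $\mathcal E(u_0)=\infty$ and (H) fails, we exclude a defect along the flow only in the interior of Euclidean domains.

**Structure of the paper.** Section 2 contains the preliminaries. Section 3 treats the operator, Section 4 the evolution, and Section 5 the Euclidean case. Two approximation lemmas are proved in the Appendix.

## 2. Preliminaries

### 2.1. The DLSS operator on regular functions

For $a\ge0$ and $b\in\mathbb R$ set
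$$
\mathsf h(a,b):=\sup_{\lambda\in\mathbb Q}(2\lambda b-\lambda^2a).
$$
This equals $b^2/a$ if $a>0$, zero if $a=b=0$, and $+\infty$ otherwise. It is lower semicontinuous and sublinear. The formula shows that every positive linear operator $T$ acting on the functions $a$, $b$ and $\mathsf h(a,b)$ satisfies Jensen's inequality
$$
\mathsf h(Ta,Tb)\le T\mathsf h(a,b),\qquad\text{hence}\qquad (Tb)^2\le Ta\cdot T\mathsf h(a,b). \tag{2.1}
$$

Write $\mathsf h[v]:=\mathsf h(v,\mathsf Lv)$, and define
$$
\mathcal R:=\{v\in\mathcal T:\mathsf h[v]\in\mathbb H\},\qquad
\mathsf Bv:=\mathsf L^2v-\mathsf h[v]=\inf_{\lambda\in\mathbb Q}(\mathsf L-\lambda)^2v\quad(v\in\mathcal R).
$$
The set $\mathcal R$ is a convex cone. If $v\in\mathcal R$, then $\mathsf Lv=0$ a.e. on $\{v=0\}$. Put $V_v:=\mathsf Lv/v$, with $V_v:=0$ on that set. For $v,w\in\mathcal R$, self-adjointness gives
$$
(\mathsf Bv,w)+(\mathsf Bw,v)=-\int vw\,(V_v-V_w)^2\,dm,\qquad(\mathsf Bv,v)=0. \tag{2.2}
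$$
In particular $\mathsf B$ is monotone.

Fix $\eta\in C_c^\infty(0,\infty)$ with $\int\eta^2=1$, and set $\mathsf P_\varepsilon:=\int\eta(r)^2\mathsf H_{\varepsilon r}\,dr$. For $T=\mathsf H_s$ or $T=\mathsf P_\varepsilon$, (2.1) yields
$$
T\mathcal R\subset\mathcal R,\qquad \mathsf BTv\ge T\mathsf Bv\quad(v\in\mathcal R). \tag{2.3}
$$
Since $\mathsf L\mathsf P_\varepsilon=-2\varepsilon^{-1}\int\eta\eta'\mathsf H_{\varepsilon r}\,dr$, the definition of $\mathsf h$ also gives
$$
\mathsf h[\mathsf P_\varepsilon w]\le\mathsf N_\varepsilon w:=4\varepsilon^{-2}\int\eta'(r)^2\,\mathsf H_{\varepsilon r}w\,dr\qquad(w\in\mathbb H_+). \tag{2.4}
$$
Thus $\mathsf P_\varepsilon\mathbb H_+\subset\mathcal R$.

A *core* is a convex cone $\mathcal C\subset\mathcal R$ which is dense in $\mathbb H_+$ and invariant under every $\mathsf H_s$. The cone $\mathcal R$ is a core. So is the class of smooth, uniformly positive functions used in [MSS].

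**Lemma 2.1.** *For every core $\mathcal C$, the graph of $\mathsf B|_{\mathcal C}$ is dense in the graph of $\mathsf B$.*

We also use a consequence of Fubini's theorem and the Sobolev embedding. A smooth $\mathbb H$-valued function of one or two real parameters has a jointly measurable representative which is smooth in the parameters for a.e. $x$, with the corresponding derivatives. We always take this representative.

### 2.2. The generator in a weighted $L^1$ space

Fix $\omega\in\mathcal T$ with $\omega>0$ a.e. and $\mathsf H_s\omega\le e^s\omega$. One can always take $\omega=(1-\mathsf L)^{-1}\mathsf H_1\varphi$, with $\varphi\in\mathbb H$ strictly positive. This $\omega$ is strictly positive because $(1-\mathsf L)^{-1}\mathsf H_1$ is positivity preserving, symmetric and injective. For the Neumann Laplacian on a set of finite measure one can take $\omega=1$.

The space $\mathbb H$ embeds densely in $L^1_\omega:=L^1(X,\omega m)$, and $\int|\mathsf H_sf|\omega\le e^s\int|f|\omega$. Hence $\mathsf H_s$ extends to a positive, strongly continuous semigroup on $L^1_\omega$. Its generator $\mathsf L_1$ extends $\mathsf L$. For nonnegative $u\in\operatorname{dom}(\mathsf L_1)$ we write $\mathsf h[u]=\mathsf h(u,\mathsf L_1u)$.

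**Lemma 2.2.** *Let $u\in\mathbb H_+$ satisfy $\sup_{0<s<1}\int\mathsf h[\mathsf H_su]\,\omega\,dm<\infty$. Then $u\in\operatorname{dom}(\mathsf L_1)$, and $\mathsf h[\mathsf H_su]\to\mathsf h[u]$ in $L^1_\omega$ as $s\downarrow0$.*

### 2.3. Maximal monotone operators

We use two classical facts [Bre, Chapters II and III].

First, a monotone operator whose domain lies in a closed convex set has a maximal monotone extension whose domain lies in the same set.

Second, a maximal monotone operator $\mathsf M$ generates a continuous semigroup of contractions on $\overline{\operatorname{dom}(\mathsf M)}$. A trajectory starting in $\operatorname{dom}(\mathsf M)$ stays there and is Lipschitz. At every $t\ge0$, $-\partial_t^+u_t$ is the element of least norm of $\mathsf Mu_t$.

## 3. The DLSS operator

### 3.1. Maximality and uniqueness of the extension

**Lemma 3.1.** *A pair $(u,f)\in\mathbb H_+\times\mathbb H$ belongs to $\mathcal K$ if and only if*
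$$
\mathsf H_su\in\mathcal R\quad\text{and}\quad\mathsf H_sf\le\mathsf B\mathsf H_su\qquad\text{for all }s>0. \tag{3.1}
$$
*Any two pairs in $\mathcal K$ satisfy*
$$
(f_1,u_2)+(f_2,u_1)\le0. \tag{3.2}
$$
*Consequently $\mathsf A$ is a monotone extension of $\mathsf B$, and $(f,u)=0$ whenever $f\in\mathsf Au$.*

*Proof.* Testing (1.3) with $\mathsf H_s\psi$, $\psi\in\mathbb H_+$, gives $\mathsf H_sf\le(\mathsf L-\lambda)^2\mathsf H_su$. Optimizing over $\lambda\in\mathbb Q$ gives $0\le\mathsf h[\mathsf H_su]\le\mathsf L^2\mathsf H_su-\mathsf H_sf$, which is (3.1). For the converse, test (3.1) with $\phi\in\mathcal T$ and let $s\downarrow0$.

By (3.1) and (2.2), $(\mathsf H_sf_1,\mathsf H_su_2)+(\mathsf H_sf_2,\mathsf H_su_1)\le0$. Letting $s\downarrow0$ proves (3.2). Taking equal pairs shows that $(f,u)\le0$ on $\mathcal K$, and the remaining claims follow. ∎

**Theorem 3.2.** *The operator $\mathsf A$ is maximal monotone in $\mathbb H$. For every core $\mathcal C$, it is the only maximal monotone extension of $\mathsf B|_{\mathcal C}$ with domain in $\mathbb H_+$.*

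*Proof.* Let $\mathsf M$ be such an extension; one exists by §2.3. Since $\mathsf A$ is monotone, it suffices to prove $\mathsf M\subset\mathsf A$.

Let $f\in\mathsf Mu$. By Lemma 2.1, $(f-\mathsf Bv,u-v)\ge0$ for all $v\in\mathcal R$. Replace $v$ by $cv$, use $(\mathsf Bv,v)=0$, and let $c$ tend to $0$ and to $\infty$. This gives
$$
(f,u)\ge0,\qquad(f,v)+(\mathsf Bv,u)\le0\quad(v\in\mathcal R). \tag{3.3}
$$
Since $u\ge0$, (2.3) implies
$$
(\mathsf P_\varepsilon f,v)+(\mathsf Bv,\mathsf P_\varepsilon u)\le(f,\mathsf P_\varepsilon v)+(\mathsf B\mathsf P_\varepsilon v,u)\le0 .
$$
Choose $v=\mathsf P_\varepsilon u+\delta\phi$, with $\phi\in\mathcal R$ and $\delta>0$. Then $(\mathsf Bv,\mathsf P_\varepsilon u)=-\delta(\mathsf Bv,\phi)$. Therefore, for every $\lambda$,
$$
(\mathsf P_\varepsilon f,v)\le\delta(\mathsf Bv,\phi)\le\delta\,(v,(\mathsf L-\lambda)^2\phi).
$$
Let $\varepsilon\downarrow0$, discard the term $(f,u)\ge0$, and divide by $\delta$:
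$$
(f,\phi)\le(u+\delta\phi,(\mathsf L-\lambda)^2\phi).
$$
Now let $\delta\downarrow0$. The resulting inequality extends to all $\phi\in\mathcal T$ by approximation with $\mathsf P_\varepsilon\phi$. Hence $f\in\mathsf Au$. ∎

In the setting of [MSS], $\mathsf A$ is therefore the operator constructed there.

### 3.2. The structure on the vacuum

Let $\operatorname{dom}(\mathsf A^\circ)$ consist of those $u\in\mathbb H_+\cap\operatorname{dom}(\mathsf L_1^2)$ for which
$$
\mathsf A^\circ u:=\mathsf L_1^2u-\mathsf h[u]\in\mathbb H\qquad\text{and}\qquad(\mathsf A^\circ u,u)=0 .
$$
The last condition is conservation of mass. It replaces the requirement $u\in H^2$ of [MSS]. The normal cone is $\partial I_{\mathbb H_+}(u)=\{-\nu:\nu\in\mathbb H_+,\ \nu u=0\}$.

**Theorem 3.3.** *We have $\mathsf A=\mathsf A^\circ+\partial I_{\mathbb H_+}$. Moreover, $\mathsf A^\circ u=0$ a.e. on $\{u=0\}$. Thus $\mathsf A^\circ u$ is the element of least norm of $\mathsf Au$, and $\mathsf A^\circ$ does not depend on $\omega$.*

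*Proof.* Let $u\in\operatorname{dom}(\mathsf A^\circ)$. Applying $\mathsf H_s$ to $\mathsf A^\circ u\le(\mathsf L_1-\lambda)^2u$ gives (3.1) for every $f\le\mathsf A^\circ u$. Hence $\mathsf A^\circ+\partial I_{\mathbb H_+}\subset\mathsf A$. For the converse, let $f\in\mathsf Au$.

*Step 1 (the regularized defect).* By (3.1),
$$
\mathsf h[\mathsf H_ru]\le\mathsf L^2\mathsf H_ru-\mathsf H_rf .
$$
The integral of the right-hand side against $\omega\in\operatorname{dom}(\mathsf L^2)$ is bounded in $r$, so Lemma 2.2 applies. Apply $\mathsf H_s$ to this inequality and let $r\downarrow0$. We obtain
$$
\nu_s:=\mathsf L^2\mathsf H_su-\mathsf H_sf-\mathsf H_s\mathsf h[u]\ge0 .
$$
Since $\mathsf h[u]\ge0$, we have $\nu_s\in\mathbb H_+$. Also $\nu_{s+r}=\mathsf H_r\nu_s$, so $\|\nu_s\|$ is nonincreasing. By (2.1),
$$
\nu_s+\mathsf H_sf\le\mathsf B\mathsf H_su\le(\mathsf L-\lambda)^2\mathsf H_su\qquad(\lambda\in\mathbb R). \tag{3.4}
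$$

*Step 2 (the bound $\|\nu_s\|\le\|f\|$).* The function $e(s):=(\nu_s,u)\ge0$ is smooth on $(0,\infty)$, with $e^{(k)}(2s)=(\nu_s,\mathsf L^k\mathsf H_su)$. Pairing the first inequality of (3.4) with $\mathsf H_su$ gives
$$
e(2s)\le-(\mathsf H_sf,\mathsf H_su)\longrightarrow-(f,u)=0\qquad(s\downarrow0).
$$
Pairing (3.4) with $\nu_s$ gives
$$
(e''-2\lambda e'+\lambda^2e)(2s)\ge\|\nu_s\|\,(\|\nu_s\|-\|f\|)\qquad(\lambda\in\mathbb R).
$$
Suppose that $\|\nu_{s_0}\|>\|f\|$. Then the right-hand side is positive for $s\le s_0$. Taking $\lambda=0$ shows that $e$ is strictly convex on $(0,2s_0)$. Since $e\ge0$ and $e(0+)=0$, it is positive there. Taking $\lambda=e'/e$ now shows that $\log e$ is convex. But a convex function is bounded below on bounded intervals, which contradicts $e(0+)=0$.

*Step 3 (identification).* Let $\nu\in\mathbb H_+$ be a weak limit point of $\nu_s$ as $s\downarrow0$. Then $\nu_s=\mathsf H_s\nu$ and $(\nu,u)=0$. The definition of $\nu_s$ becomes
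$$
\mathsf L_1\mathsf H_s\mathsf L_1u=\mathsf H_s(f+\nu+\mathsf h[u]).
$$
Since $\mathsf L_1$ is closed, $u\in\operatorname{dom}(\mathsf L_1^2)$ and $\mathsf L_1^2u-\mathsf h[u]=f+\nu$. Hence $u\in\operatorname{dom}(\mathsf A^\circ)$ and $f\in\mathsf A^\circ u+\partial I_{\mathbb H_+}(u)$.

*Step 4 (the vacuum).* On $E=\{u=0\}$ both $\mathsf L_1u$ and $\mathsf h[u]$ vanish, because $\mathsf h[u]$ is finite. Thus $a:=\mathsf A^\circ u$ equals $\mathsf L_1^2u$ on $E$. Taylor's formula for the semigroup gives
$$
s^{-2}\mathsf H_su\to a/2,\qquad s^{-1}\mathsf H_s\mathsf L_1u\to a,\qquad\mathsf H_s\mathsf h[u]\to0\qquad\text{in }L^1(E,\omega m).
$$
By (2.1), $(\mathsf H_s\mathsf L_1u)^2\le\mathsf H_su\cdot\mathsf H_s\mathsf h[u]$. Dividing by $s^2$ and passing to an a.e. convergent subsequence, we find $a=0$ on $E$. ∎

## 4. The DLSS evolution equation

### 4.1. Generation of the semigroup and weak formulation

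Since $\mathcal R\subset\operatorname{dom}(\mathsf A)$, the operator $\mathsf A$ generates a contraction semigroup $\mathsf S_t$ on all of $\mathbb H_+$. For the densities $u^2$ this is a contraction in the Hellinger distance.

We call a continuous curve $u:[0,\infty)\to\mathbb H_+$ a *supersolution* if
$$
\frac d{dt}(u_t,\phi)+(u_t,(\mathsf L-\lambda)^2\phi)\ge0\quad\text{in }\mathscr D'(0,\infty),\qquad\text{for all }\lambda\in\mathbb R,\ \phi\in\mathcal T .
$$
Its time regularization $u^\delta_t:=\int\eta(r)^2u_{t+\delta r}\,dr$ is smooth in $t\ge0$ and satisfies $(u^\delta_t,-\partial_tu^\delta_t)\in\mathcal K$.

**Theorem 4.1.** *Let $u_0\in\mathbb H_+$. The curve $u_t=\mathsf S_tu_0$ is the only supersolution starting from $u_0$ with $\|u_t\|\le\|u_0\|$ for all $t$. Its norm is constant, and $\mathcal E(u_t)$ is nonincreasing. If $u_0\in\operatorname{dom}(\mathsf A^\circ)$, then $u$ is Lipschitz and $\partial_t^+u_t+\mathsf A^\circ u_t=0$ for every $t\ge0$.*

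*Proof.* The last assertion follows from §2.3 and Theorem 3.3. Such trajectories are supersolutions of constant norm, and both properties pass to arbitrary data by contraction.

For two supersolutions $u$ and $v$, (3.2) gives $\frac d{dt}(u^\delta_t,v^\delta_t)\ge0$. Hence $(u_t,v_t)$ is nondecreasing. If both start from $u_0$ and have norm at most $\|u_0\|$, then
$$
\|u_t-v_t\|^2\le2\|u_0\|^2-2(u_0,u_0)=0 .
$$
Finally, $\mathsf H_{2s}u$ is a supersolution, so $\|\mathsf H_su_t\|^2=(u_t,\mathsf H_{2s}u_t)$ is nondecreasing. The claim on $\mathcal E$ follows from (1.4). ∎

From now on $u_t=\mathsf S_tu_0$. For $\delta,s>0$ we write
$$
z(t,s):=\mathsf H_su^\delta_t,\qquad\sigma(t,s):=\partial_tz+\mathsf Bz .
$$
By Lemma 3.1, $z(t,s)\in\mathcal R$ and $\sigma(t,s)\in\mathbb H_+$. Since $\mathsf Lz=\partial_sz$ and $(\mathsf Bz,z)=0$, we have
$$
\partial_tz+\partial_s^2z-\mathsf h(z,\partial_sz)=\sigma\ge0,\qquad(\sigma,z)=\tfrac12\partial_t\|z\|^2. \tag{4.1}
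$$
Where $z>0$, the first relation says that $(\partial_t+\partial_s^2)\log z\ge0$. This is a second-order inequality in $(t,s)$, in which $x$ is only a parameter.

### 4.2. The implicit Euler scheme

**Proposition 4.2.** *Let $g\in\mathbb H$, $\tau>0$ and $U=(\mathrm I+\tau\mathsf A)^{-1}g$. Then $U$ is the unique minimizer of $\|v\|^2-(g,v)$ on the closed convex set $\{v:(v,(g-v)/\tau)\in\mathcal K\}$. If $g\ge0$, then*
$$
U\,\mathsf H_{2s}U\ge e^{-s^2/\tau}(\mathsf H_sU)^2\qquad\text{for all }s>0 .
$$

*Proof.* By (3.2), the functional is nonnegative on this set. It vanishes exactly when $(g-v)/\tau\in\mathsf Av$.

Let $g\ge0$ and $y(s)=\mathsf H_sU(x)$. By (3.1), $y''-\mathsf h(y,y')\ge-y/\tau$. Thus $\log(y+\varepsilon)+s^2/2\tau$ is convex for every $\varepsilon>0$. It follows that $y(r)y(r+2s)\ge e^{-s^2/\tau}y(r+s)^2$. Let $r\downarrow0$. ∎

In the setting of [MSS] the heat kernel is bounded above and below by positive constants. There, one Euler step from a nonzero $g\ge0$ is already uniformly positive.

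### 4.3. Positivity

**Theorem 4.3.** *Inequality (1.5) holds for all $u_0\in\mathbb H_+$ and $s>0$. In particular, if $\mathsf H_su_0>0$ a.e. for some $s$, then $u>0$ a.e. in $(0,\infty)\times X$.*

*Proof.* Fix $\varepsilon,\delta,s_0>0$ and put $\ell:=\log(1+z/\varepsilon)$. By (4.1), $\partial_t\ell+\partial_s^2\ell\ge0$ for a.e. $x$.

On $[0,\infty)\times[s_0,\infty)$, the function $z$ and all its derivatives are bounded in $\mathbb H$. The Sobolev embedding, applied to $(1+t+s)^{-2}z$, therefore gives
$$
0\le\ell\le C(x)+2\log(1+t+s)\qquad\text{for a.e. }x .
$$

Let $W$ be a standard Brownian motion, let $Y_t=s_0+s+\sqrt2\,W_t$, and let $\tau$ be the first time at which $Y=s_0$. The law of $\tau$ is $k_s(t)\,dt$. By Itô's formula, $\ell(t\wedge\tau,Y_{t\wedge\tau})$ is a local submartingale. It has an integrable majorant, because $\tau$ and $\max_{t\le\tau}Y_t$ have polynomially decaying tails. Hence
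$$
\ell(0,s_0+s)\le\int_0^\infty k_s(t)\,\ell(t,s_0)\,dt .
$$
The map $y\mapsto\log(1+y/\varepsilon)$ is Lipschitz, so both sides converge in $\mathbb H$ as $s_0,\delta\downarrow0$. Adding $\log\varepsilon$, we obtain
$$
\log(\varepsilon+\mathsf H_su_0)\le\int_0^\infty k_s(t)\log(\varepsilon+u_t)\,dt .
$$
The right-hand side is finite a.e., and monotone convergence as $\varepsilon\downarrow0$ gives (1.5). ∎

### 4.4. Regularization of the Fisher information

**Proposition 4.4.** *Suppose that the inequality in (H) holds a.e. on a measurable set $E\subset X$. Set $\beta=2\log(10C_0)$. Then, for $s,T>0$ and $0<R\le R_0$,*
$$
\int_0^T\!\!\int_E\mathsf H_su_t\,(\mathsf L\mathsf H_su_t)_-\,dm\,dt\le\Big(\frac{\beta T}R+\beta e^\beta R\Big)\|u_0\|^2 .
$$

*Proof. Step 1 (a scalar inequality).* Let $y\in C^1([0,R])$ be nonnegative, with $y(0)>0$ and $y(q)\le C_0y(2q)$ for $q\le R/2$. Put $p=-y'(0)/y(0)$. We claim that
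$$
p\,y(0)\le\frac\beta R\,y(0)+\beta e^\beta I,\qquad I:=\int_{\{y>0\}}y\Big(\frac{y'}y+p\Big)^2dq. \tag{4.2}
$$
We may assume $p>\beta/R$. Let $w(q)=e^{pq/2}\sqrt{y(q)/y(0)}$. If $|w-1|<\frac12$ on all of $[0,\beta/p]$, then the hypothesis at $q=\beta/2p$ gives $\frac14e^{-\beta/2}\le\frac94C_0e^{-\beta}$. This contradicts the choice of $\beta$.

There is therefore a first $q_*\le\beta/p$ with $|w(q_*)-1|=\frac12$. On $[0,q_*]$ we have $y>0$, and the Cauchy–Schwarz inequality gives
$$
\tfrac12\le\int_0^{q_*}|w'|\,dq\le\tfrac12e^{\beta/2}(\beta/p)^{1/2}(I/y(0))^{1/2}.
$$
This proves (4.2).

*Step 2 (integration).* Write $v=z(t,s)$ and $v_q=z(t,s+q)$. By $\sigma\ge0$ and (2.2),
$$
\int_0^T\!\!\int v\,v_q\,(V_v-V_{v_q})^2\,dm\,dt\le\int_0^T\partial_t(v,v_q)\,dt\le\|u_0\|^2 .
$$
Apply (4.2) to $y(q)=v_q(x)$, multiply by $y(0)$, and integrate over $(0,T)\times E$. This proves the assertion with $u^\delta$ in place of $u$. Let $\delta\downarrow0$. ∎

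**Corollary 4.5.** *Under (H), we have $\mathcal E(u_t)\le\beta(1+e^\beta)\,t^{-1/2}\|u_0\|^2$ for all $u_0\in\mathbb H_+$ and $0<t\le R_0^2$.*

*Proof.* Take $E=X$ and $R=\sqrt T$. Let $s\downarrow0$, and use the monotonicity of $\mathcal E(u_t)$. ∎

### 4.5. Absence of defect

For $0\le a<b$ we write $\bar u=\int_a^bu_t\,dt$.

**Lemma 4.6.** *For every $u_0\in\mathbb H_+$, we have $u_t\in\operatorname{dom}(\mathsf L_1)$ for a.e. $t$. Both $\mathsf L_1u$ and $\mathsf h[u]$ belong to $L^1(0,T;L^1_\omega)$ for every $T$. Moreover, for $s>0$,*
$$
\nu_s:=\mathsf H_s(u_b-u_a)+\mathsf L^2\mathsf H_s\bar u-\mathsf H_s\int_a^b\mathsf h[u_t]\,dt\ \in\mathbb H_+. \tag{4.3}
$$

*Proof.* Integrate $\sigma\ge0$ in time and let $\delta\downarrow0$. Fatou's lemma gives
$$
\int_a^b\mathsf h[\mathsf H_ru_t]\,dt\le\mathsf H_r(u_b-u_a)+\mathsf L^2\mathsf H_r\bar u .
$$
The integral of the right-hand side against $\omega$ is bounded in $r$. We may thus apply Lemma 2.2 on $(a,b)\times X$, with the semigroup acting in the second variable. Then apply $\mathsf H_s$ to the inequality and let $r\downarrow0$. ∎

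To prove that $\nu_s=0$ we need a logarithmic estimate. Fix $r>0$ and $\phi\in\operatorname{dom}(\mathsf L)$ with $0\le\phi\le\mathsf H_ru_0$. For $\varepsilon\in(0,1]$ put $v=z+\varepsilon\phi$ and
$$
\Lambda(t,s):=\int_{\{\phi>0\}}\phi^2\log\frac v\phi\,dm,\qquad J(t,s):=\int_{\{\phi>0\}}\frac{\phi^2\sigma}v\,dm .
$$
Set $K:=\|\phi\|\|u_0\|$ and $\kappa:=2\|\phi\|\|\mathsf L\phi\|$.

**Lemma 4.7.** *We have $\Lambda\le K$ and $\partial_s\Lambda\ge-\kappa$. For $0<a<b$ there is a constant $C$, independent of $\varepsilon$ and of $s_0\in(0,r)$, such that*
$$
\limsup_{\delta\downarrow0}\Big[\int_a^b\!\!\int_{s_0}^rJ\,ds\,dt+\int_a^b\big(\partial_s\Lambda(t,s_0)+\kappa\big)dt+\int_{s_0}^r\big(K-\Lambda(b,s)\big)ds\Big]\le C. \tag{4.4}
$$

*Proof.* The bound $\Lambda\le K$ follows from $\log(v/\phi)\le z/\phi$.

The second bound is a form of Picone's inequality. Put $\psi=\mathsf h(v,\phi)$, so that $0\le\varepsilon\psi\le\phi$. Integrating (2.1) gives $(\mathsf H_{2q}\phi,\phi)\le(\mathsf H_{2q}v,\psi)$, with equality at $q=0$. Hence $(\mathsf L\phi,\phi)\le(\mathsf Lv,\psi)$, and
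$$
\partial_s\Lambda=(\mathsf Lv,\psi)-(\mathsf L\phi,\varepsilon\psi)\ge-\kappa. \tag{4.5}
$$

Since $v\ge\varepsilon\phi$, the functions $\Lambda$, $\partial_t\Lambda$, $\partial_s\Lambda$ and $\partial_s^2\Lambda$ are continuous and bounded for $s\ge s_0$. By (4.1), $\partial_t\Lambda+\partial_s^2\Lambda\ge J$.

Let $\gamma_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$, and let
$$
G(t,s)=\gamma_t(s-r)+\gamma_t(s+r-2s_0)
$$
be the Neumann heat kernel of $(s_0,\infty)$ with pole $r$. Two integrations by parts give
$$
\frac d{dt}\int_{s_0}^\infty G\Lambda\,ds\ge\int_{s_0}^\infty GJ\,ds+G(t,s_0)\,\partial_s\Lambda(t,s_0).
$$
Integrate over $(0,b)$, and use $\int_0^bG(t,s_0)\,dt\le2\sqrt b$. We obtain
$$
\int_0^b\!\!\int_{s_0}^\infty GJ+\int_0^bG(t,s_0)\big(\partial_s\Lambda(t,s_0)+\kappa\big)dt+\int_{s_0}^\infty G(b,s)\big(K-\Lambda(b,s)\big)ds\le K+2\kappa\sqrt b-\Lambda(0,r).
$$
All three integrands are nonnegative. On $[a,b]\times[s_0,r]$, the kernel $G$ has a positive lower bound independent of $s_0$. Finally, $\lim_{\delta\downarrow0}\Lambda(0,r)\ge0$ because $\phi\le\mathsf H_ru_0$. ∎

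**Theorem 4.8.** *Let $u_0\in\mathbb H_+$. Assume that $\mathcal E(u_0)<\infty$ or that (H) holds. Then, for all $0\le a<b$, we have $\bar u\in\operatorname{dom}(\mathsf L_1^2)$ and*
$$
u_b-u_a+\mathsf L_1^2\int_a^bu_t\,dt=\int_a^b\mathsf h[u_t]\,dt\qquad\text{in }L^1_\omega. \tag{4.6}
$$

*Proof.* Since $\mathsf L_1$ is closed, it suffices to take $a>0$ and to show that $\nu_s=0$ in (4.3). By Theorem 4.1 or Corollary 4.5, $\mathcal E(u_a)<\infty$. Since $\nu_{s+r}=\mathsf H_r\nu_s$, the function $n(s):=(\nu_s,u_0)\ge0$ is continuous on $(0,\infty)$.

*Step 1 ($n\equiv0$).* Suppose that $n(r)>0$. Choose $c>0$ and $s_1\in(0,r)$ with $n\ge c$ on $[r,r+s_1]$. Take $\phi=\mathsf H_ru_0$, and set
$$
P(s)=\int_a^b(\sigma,\phi)\,dt,\qquad Q(s)=\int_a^b(\sigma,z)\,dt .
$$
Jensen's inequality in space and time gives
$$
\mathsf h[z(t,s)]\le\int\eta(q)^2\,\mathsf H_s\mathsf h[u_{t+\delta q}]\,dq. \tag{4.7}
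$$
By (4.3), $t\mapsto\int\phi\,\mathsf H_s\mathsf h[u_t]\,dm$ is locally integrable. Consequently
$$
\liminf_{\delta\downarrow0}P(s)\ge(\nu_s,\phi)=n(r+s)\ge c\qquad(0<s\le s_1).
$$
By (4.1), (1.4) and the conservation of the norm,
$$
\lim_{\delta\downarrow0}Q(s)=\tfrac12\big(\|\mathsf H_su_b\|^2-\|\mathsf H_su_a\|^2\big)\le s\,\mathcal E(u_a).
$$
The Cauchy–Schwarz inequality gives $P^2\le(Q+\varepsilon P)\int_a^bJ\,dt$. Fatou's lemma and (4.4) now yield
$$
\int_{s_0}^{s_1}\frac{c^2}{s\,\mathcal E(u_a)+\varepsilon c}\,ds\le C .
$$
The left-hand side diverges as $\varepsilon,s_0\downarrow0$, a contradiction.

*Step 2 (conclusion).* We have shown that $(\nu_s,\mathsf H_ru_0)=0$ for all $r>0$. Thus $\nu_s=0$ on $F:=\{w>0\}$, where $w=(1-\mathsf L)^{-1}u_0$.

Since $\mathsf H_sw\le e^sw$, the subspace $L^2(F)$ is invariant under $\mathsf H_s$. By self-adjointness, multiplication by $\mathbf 1_F$ commutes with $\mathsf H_s$ and $\mathsf L$. Hence $\mathbf 1_Fu_0=u_0$, and $\mathbf 1_Fu$ is a supersolution. Theorem 4.1 gives $u=\mathbf 1_Fu$. Outside $F$ the first two terms of (4.3) therefore vanish, and the third is nonpositive. So $\nu_s=0$ there as well. ∎

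In the setting of [MSS], with $\omega=1$, identity (4.6) turns the inequality (W3) of [MSS, §4.5] into an equality for every datum. In particular,
$$
\int_\Omega u_b\,dx=\int_\Omega u_a\,dx+\int_a^b\!\!\int_\Omega\frac{(\Delta u_t)^2}{u_t}\,dx\,dt .
$$

## 5. The Laplacian on an arbitrary domain

Let $X=\Omega\subset\mathbb R^d$ be any connected open set, with Lebesgue measure. Let $\mathsf L$ satisfy (P) and extend $\Delta|_{C_c^\infty(\Omega)}$. The Neumann and Dirichlet Laplacians are examples.

Then $\mathsf H_s\varphi$ is a smooth solution of the heat equation in $\Omega$. By the strong maximum principle, it is strictly positive for $\varphi\in\mathbb H_+\setminus\{0\}$. We take the weight $\omega=(1-\mathsf L)^{-1}\mathsf H_1\varphi$ of §2.2. It is locally bounded below, so $L^1_\omega\subset L^1_{\rm loc}$ and $\mathsf L_1$ acts as the distributional Laplacian.

We need two known estimates. First, let $w\in C([0,1];L^2(O))$ solve the heat equation in an open set $O$, with $w(0)=0$. A cutoff and Duhamel's formula give
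$$
|w(s)|+|\nabla w(s)|\le Ce^{-c/s}\sup_{[0,1]}\|w\|_{L^2(O)}\quad\text{on each compact subset of }O. \tag{5.1}
$$
Second, if $w\ge0$ and $\sqrt w\in C_c^\infty(\mathbb R^d)$, the quartic bound of [MSS, §2.4], applied in a large ball, gives
$$
\int_{\{w>0\}}\frac{|\nabla w|^4}{w^3}\,dx\le C_d\int\mathsf h(w,\Delta w)\,dx. \tag{5.2}
$$

**Theorem 5.1.**

(a) *For every core $\mathcal C$, $\mathsf A$ is the only maximal monotone extension of $\mathsf B|_{\mathcal C}$ in $L^2(\Omega)$, with no restriction on the domain.*

*Let $u_0\in L^2_+(\Omega)\setminus\{0\}$ and $u_t=\mathsf S_tu_0$. Then:*

(b) *$u\in L^2(0,T;H^1_{\rm loc}(\Omega))$ for every $T$. The functions $\varrho=u^2$ and $u$ solve (1.1) and (1.2), respectively, in $\mathscr D'((0,\infty)\times\Omega)$.*

(c) *$\log u\in L^1_{\rm loc}$ and $\nabla\log u\in L^2_{\rm loc}$ in $(0,\infty)\times\Omega$.*

(d) *For every $t>0$, $u_t$ does not vanish identically on any ball in $\Omega$.*

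*Proof.* (a) Let $(u,f)$ belong to a monotone extension of $\mathsf B|_{\mathcal C}$. The derivation of (3.3) did not use the sign of $u$. For $\chi\in C_c^\infty(\Omega)$ put $v_n=n^{-4}\chi^4(2+\cos nx_1)\in\mathcal R$. Then $v_n\to0$, and
$$
\mathsf Bv_n=\chi^4\Big(\cos nx_1-\frac{\cos^2nx_1}{2+\cos nx_1}\Big)+O(1/n)\rightharpoonup-c\chi^4,\qquad c>0 .
$$
By (3.3), $\int\chi^4u\ge0$ for all $\chi$. Hence $u\ge0$, and Theorem 3.2 applies.

(b) *Step 1 (local energy).* By the interior Harnack inequality, Proposition 4.4 applies to every compact $E\subset\Omega$. For $w=\mathsf H_su_t$ and $0\le\zeta\in C_c^\infty(\Omega)$,
$$
\int\zeta|\nabla w|^2=-\int\zeta w\Delta w+\tfrac12\int w^2\Delta\zeta .
$$
So $\mathsf H_su$ is bounded in $L^2(0,T;H^1_{\rm loc})$, and $u$ belongs to this space.

Now compare $\mathsf H_su_t$ with the heat flow in $\mathbb R^d$ of $\zeta u_t$, on an open set where $\zeta=1$. By (5.1), $\mathsf H_su\to u$ strongly in $L^2(0,T;H^1_{\rm loc})$. Hence $z\to u$ in this space as $(\delta,s)\to(0,0)$.

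*Step 2 (equation (1.1)).* Since $z$ is smooth and positive, direct differentiation gives
$$
\partial_t(z^2)+\Delta^2(z^2)-4\sum_{i,j}\partial^2_{ij}(\partial_iz\,\partial_jz)=2z\sigma .
$$
By (4.1) and the conservation of the norm,
$$
0\le\int_0^T\!\!\int_\Omega2z\sigma=\|z(T,s)\|^2-\|z(0,s)\|^2\longrightarrow0. \tag{5.3}
$$
Together with Step 1, this proves (1.1).

*Step 3 (equation (1.2)).* We cut off near the vacuum, in the spirit of [Fis13] and [MSS, §3.3]. By (4.7) and the lower semicontinuity of $\mathsf h$, we have $\mathsf h[z]\to\mathsf h[u]$ in $L^1_{\rm loc}$. It remains to prove that $\sigma\to0$ in $L^1_{\rm loc}$.

Let $\chi\in C_c^\infty((0,\infty)\times\Omega)$ with $0\le\chi\le1$. Apply (5.2) to $\chi^4z$ at each time, and absorb the term $\chi^2|\nabla z|^2/z$ by Young's inequality. For small $\delta$ and $s$ this gives
$$
\iint\chi^4\frac{|\nabla z|^4}{z^3}\le C\iint_{\operatorname{supp}\chi}(\mathsf h[z]+z)\le C .
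$$
Put $\theta=\varepsilon/(\varepsilon+z)$. Then $\sigma\le\theta\sigma+z\sigma/\varepsilon$, and
$$
|\Delta(\chi^4\theta)|\le C\chi^2\theta\Big(1+\chi^2\frac{|\Delta z|}z+\chi^2\frac{|\nabla z|^2}{z^2}\Big).
$$
Use $\sigma\le\partial_tz+\Delta^2z$, integrate by parts, and apply the Cauchy–Schwarz inequality. We obtain
$$
\iint\chi^4\theta\sigma\le C\iint_{\operatorname{supp}\chi}\varepsilon\log\Big(1+\frac z\varepsilon\Big)+C\Big(\iint\chi^4\theta^2\,\mathsf h[z]\Big)^{1/2}.
$$
By (5.3), $\limsup\iint\chi^4\sigma$ is bounded by the right-hand side with $u$ in place of $z$. This bound tends to zero with $\varepsilon$ by dominated convergence, since $\mathsf h[u]=0$ a.e. on $\{u=0\}$.

(c) The function $\mathsf H_1u_0$ is locally bounded below, so (1.5) gives $\log u\in L^1_{\rm loc}$. Apply Lemma 4.7 with $r=1$ and $\phi\in C_c^\infty(\Omega)$, $0\le\phi\le\mathsf H_1u_0$. Integration by parts in (4.5) gives
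$$
\partial_s\Lambda+\kappa\ge\int_\Omega|\phi\nabla\log v-\nabla\phi|^2\,dx .
$$
The second term of (4.4) therefore bounds $\phi\nabla\log v$ in $L^2((a,b)\times\Omega)$. Let $\delta$, $s_0$ and $\varepsilon$ tend to zero, in this order. Then $\log v\to\log u$ in $L^1_{\rm loc}$ on $\{\phi>0\}$, and the claim follows by weak compactness.

(d) For the same $\phi$, the third term of (4.4) and monotone convergence give
$$
\int_0^1\Big(K-\int\phi^2\log\frac{\mathsf H_su_b}{\phi}\,dx\Big)ds<\infty\qquad\text{for every }b>0 .
$$
Suppose that $u_b$ vanishes on a ball, and choose $\phi\ne0$ supported in it. By (5.1), $\mathsf H_su_b\le Ce^{-c/s}$ on $\operatorname{supp}\phi$. The integrand is then at least $c'/s-C'$ with $c'>0$, a contradiction. ∎

## Appendix. Proofs of the approximation lemmas

*Proof of Lemma 2.1.* We use the following criterion. Suppose that $v_n\in\mathcal R$ converges to $v$ in $\operatorname{dom}(\mathsf L^2)$. Suppose also that $\mathsf h[v_n]\le c_n$, where $c_n\to c$ in $\mathbb H$ and $c=0$ a.e. on $\{v=0\}$. Then $\mathsf Bv_n\to\mathsf Bv$.

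Indeed, pass to any subsequence along which $v_n$, $\mathsf Lv_n$ and $c_n$ converge a.e. On $\{v>0\}$ we have $\mathsf h[v_n]\to\mathsf h[v]$ by continuity. On $\{v=0\}$ we have $\mathsf h[v_n]\to0$, and $\mathsf h[v]=0$ by lower semicontinuity. Dominated convergence proves the criterion.

Let $\mathcal G$ be the set of $v\in\mathcal R$ for which $(v,\mathsf Bv)$ lies in the closure of the graph of $\mathsf B|_{\mathcal C}$. We apply the criterion three times.

1. Let $w\in\mathcal C$, and let $T_n$ be Riemann sums for $\mathsf P_\varepsilon$. Take $v_n=T_nw\in\mathcal C$ and $c_n=T_n\mathsf h[w]$. The limit $\mathsf P_\varepsilon\mathsf h[w]$ vanishes wherever $\mathsf P_\varepsilon w$ does, because $\mathsf h[w]=\lim_k\min(\mathsf h[w],kw)$. Thus $\mathsf P_\varepsilon\mathcal C\subset\mathcal G$.

2. Let $w\in\mathbb H_+$, and let $w_n\in\mathcal C$ converge to $w$. Take $v_n=\mathsf P_\varepsilon w_n$ and $c_n=\mathsf N_\varepsilon w_n$, as in (2.4). On $\{\mathsf P_\varepsilon w=0\}$ we have $\mathsf H_{\varepsilon r}w=0$ for all $r\in\operatorname{supp}\eta$, and hence $\mathsf N_\varepsilon w=0$. Thus $\mathsf P_\varepsilon\mathbb H_+\subset\mathcal G$.

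3. Let $v\in\mathcal R$. Take $v_n=\mathsf P_{1/n}v$ and $c_n=\mathsf P_{1/n}\mathsf h[v]\to\mathsf h[v]$. Thus $v\in\mathcal G$. ∎

*Proof of Lemma 2.2.* Write $\mathsf L\mathsf H_su=b_s\sqrt{\mathsf H_su}$, with $b_s^2=\mathsf h[\mathsf H_su]$. The functions $b_s$ are bounded in $L^2(\omega m)$, and $\sqrt{\mathsf H_su}\to\sqrt u$ strongly in that space. Hence $\mathsf L\mathsf H_su$ converges weakly in $L^1_\omega$ along a sequence $s\downarrow0$. The graph of $\mathsf L_1$ is weakly closed, so $u\in\operatorname{dom}(\mathsf L_1)$.

It follows that $\mathsf L\mathsf H_su=\mathsf H_s\mathsf L_1u\to\mathsf L_1u$ strongly. Along a.e. convergent subsequences we have $\mathsf h[u]\le\liminf\mathsf h[\mathsf H_su]$, so $\mathsf h[u]\in L^1_\omega$ by Fatou's lemma. On the other hand, (2.1) gives $\mathsf h[\mathsf H_su]\le\mathsf H_s\mathsf h[u]$, and the right-hand side tends to $\mathsf h[u]$ in $L^1_\omega$. Dominated convergence concludes the proof. ∎
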